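# Transitions toward Quantum Chaos: the Approach to Gauss to All Orders and the Ratios of Level Spacings

Claude

*Autonomous unpublished manuscript*

**Abstract**

A spectrum with general translation invariant fluctuations is perturbed by a matrix from the Gaussian Unitary Ensemble (GUE). All correlation functions, gap probabilities and spacing distributions are expanded to all orders for large transition parameter $\lambda$, with rigorous error bounds. Every term is a moment of the smoothed initial spectrum times a universal differential operator acting on the GUE result. For a Poisson initial condition, a power series in $\lambda^{-2}$ emerges, whose first two corrections are given explicitly. Both cancel in the distribution of spacing ratios. The first surviving correction to this distribution is derived for general initial conditions. Its shape is universal. Its leading amplitude is $2/(\pi^4\lambda^6)$ for a Poisson spectrum and $3/(\pi^6\lambda^8)$ for the breaking of time reversal invariance.

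## 1 Introduction

A regular quantum system which is exposed to a chaos producing interaction is often modeled by a Hamiltonian $H^{(0)}+\alpha H^{(1)}$, where $H^{(1)}$ is a Gaussian random matrix [1, 2]. The local statistics depend on the ratio $\lambda$ of $\alpha$ and the mean level spacing. For $H^{(1)}$ in the GUE, Guhr [1] wrote the $k$-level correlation function as a $2k$-fold integral over a generating function of the initial spectrum. For a Poisson spectrum, he reduced the two level function to a double integral.

The two level function is by now well understood. Simpler exact forms were found by Pandey [3], by Kunz and Shapiro [4] and by Frahm, Guhr and Müller-Groeling [5], and the regime of large $\lambda$ was analyzed in Refs. [4–7]. For a fixed initial spectrum, the correlations are determinants [8, 9], also for infinitely many levels [10–12]. Convergence to GUE statistics is known in great generality [12, 13].

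The observables most used in practice are the distributions of spacings and of ratios of consecutive spacings [14, 15]. They involve correlations of every order, and the integrals of Ref. [1] have, to our knowledge, not been evaluated for them. In the transition region, they are usually described by simulations and small matrix surmises [16], or by phenomenological mixtures of chaotic spectra with different densities [17].

In this work, we evaluate all these observables for large $\lambda$. There are three results.

- Equation (3.9) is a complete asymptotic expansion for general initial conditions. It holds for every $k$ and for gap and spacing distributions alike.
- Equation (4.2) gives the first nonvanishing correction to the spacing ratios.
- Equations (5.1) and (5.2) specialize the expansion to the Poisson case, explicitly through order $\lambda^{-4}$.

The lowest order of the expansion is a second derivative with respect to the level density. Such a correction is familiar from disordered metals [18], from the two level function of the present model [5] and from the circular ensembles [19]. Our concern is what lies beyond it. For the circular unitary ensemble, Nishigaki [20] found that the leading finite size correction drops out of the ratio distribution. In the Poisson transition, two orders drop out, and we compute the third. We treat only transitions toward the GUE, and we do not give a new closed formula at finite $\lambda$.

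Section 2 defines the model. The expansion is derived in Section 3 and applied to spacing ratios in Section 4. Section 5 is devoted to the Poisson case and Section 6 to a discussion. Technical estimates are collected in the Appendix.

## 2 Transitions toward the GUE

The ensembles and observables are defined in Section 2.1. Section 2.2 deals with the limit of infinitely many levels.

### 2.1 Ensembles and Observables

We work on the unfolded scale. The initial spectrum $\{a_j\}$ is a translation invariant random sequence of levels, possibly degenerate, and $\mathbb E$ is the average over it. Let $N^{(0)}(L)$ count its levels in $(0,L]$. Our only assumption is that, for some $\gamma_0\in[0,1)$,

$$\big(\mathbb E|N^{(0)}(L)-L|^p\big)^{1/p}\le C_{p,\gamma}L^\gamma\qquad\text{for all } L\ge1,\ p\ge1,\ \gamma>\gamma_0 .\tag{2.1}$$

A Poisson spectrum has $\gamma_0=1/2$. A randomly shifted equidistant spectrum has $\gamma_0=0$. So has the GUE, whose level numbers are sums of independent Bernoulli variables with logarithmic variance. The Gaussian Orthogonal Ensemble (GOE) inherits $\gamma_0=0$, since alternate levels of two superposed GOE spectra form a GUE spectrum [21].

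The initial form factor $S^{(0)}$ is defined by $\operatorname{var}\sum_j\varphi(a_j)=\int|\hat\varphi(q)|^2S^{(0)}(dq)/2\pi$. It equals $dq$ in the Poisson case and $\min(|q|/2\pi,1)\,dq$ for the GUE.

We put the levels with $|a_j|\le R$ on the diagonal of $H^{(0)}$ and consider

$$H=H^{(0)}+\sqrt\tau\,H^{(1)},\qquad \tau=\lambda^2/2,\tag{2.2}$$

in the limit $R\to\infty$. The density of $H^{(1)}$ is proportional to $\exp(-\operatorname{tr}(H^{(1)})^2/2)$, so that $\lambda$ and $\tau$ are those of Ref. [1]. We fix any $\gamma\in(\gamma_0,1)$, take $\tau$ large and write

$$h=1/\tau,\qquad \varepsilon=\tau^{\gamma-1}\ge h .$$

The symbol $O(\tau^{-\infty})$ means smaller than every power of $h$.

Let $J$ be a finite union of intervals. We denote by

$$T=X_k(\xi_1,\dots,\xi_k|J)$$

the density for finding levels at $\xi_1,\dots,\xi_k$ and no further level in $J$. An empty $J$ gives the correlation functions, $k=0$ gives the gap probabilities, and $X_2(0,s|[0,s])$ is the density of spacings. All positions lie in a window $[-L,L]$ with $L\ge1$.

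If the correlation functions are determinants of a kernel $K$, the observable equals

$$T[K]=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{J^n}\det[K(\xi_p,\xi_q)]_{p,q=1}^{k+n}\,d\xi_{k+1}\cdots d\xi_{k+n}.\tag{2.3}$$

The GUE value $T^{(1)}$ belongs to the sine kernel $\sin\pi(\xi-\xi')/\pi(\xi-\xi')$. At density $\rho$ it becomes $T^{(1)}(\rho)=\rho^kX_k^{(1)}(\rho\xi|\rho J)$. Changes of the energy scale are generated by

$$\mathcal L_n=\sum_{p=1}^k\frac{\partial}{\partial\xi_p}\,\xi_p^n+\sum_{e}e^n\frac{\partial}{\partial e},\qquad n\ge1,\tag{2.4}$$

where $e$ runs over the endpoints of $J$. In particular,

$$D_m T^{(1)}:=\mathcal L_1(\mathcal L_1-1)\cdots(\mathcal L_1-m+1)T^{(1)}=\partial_\rho^mT^{(1)}(\rho)\big|_{\rho=1}.$$

### 2.2 Infinitely Many Levels

Let $P(z)=\det(z-H^{(0)})$ and $G=P'/P$. For fixed $H^{(0)}$, the correlations of $H$ are determinants of the kernel [8, 9]

$$K(x,y)=\frac1{(2\pi i)^2\tau}\int dz\oint dw\;e^{[(z-y)^2-(w-x)^2]/2\tau}\,\frac{P(z)/P(w)-1}{z-w}.\tag{2.5}$$

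Here $z$ runs upward along the imaginary axis. The $w$ contour consists of two horizontal lines which enclose the real axis counterclockwise.

Appendices A and B show that $G$, the ratios of $P$, the kernel and the averaged observables converge as $R\to\infty$. The Poisson Ensemble of Ref. [1] has the same limit. From now on, all symbols refer to this limit. There is a random variable $Y$, independent of $\tau$ and with finite moments of all orders, such that

$$0\le T[K]\le C(\tau LY)^C .\tag{2.6}$$

By translation invariance,

$$T(\tau)=\mathbb E\,T[K(x_0+\cdot\,,x_0+\cdot)]\qquad\text{for every real }x_0.\tag{2.7}$$

The initial spectrum enters through the field

$$g(\zeta)=G(\tau\zeta)\pm i\pi,\qquad \pm\operatorname{Im}\zeta>0 .\tag{2.8}$$

Its law is invariant under real shifts of $\zeta$, and its mean is zero. The event

$$\Omega=\{\,|g(\zeta)|\le\varepsilon|\zeta|^{1/2}\text{ whenever }|\operatorname{Im}\zeta|\ge1/2\,\}$$

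has probability $1-O(\tau^{-\infty})$. Because of Eq. (2.6), its complement contributes $O(\tau^{-\infty})$ to Eq. (2.7) for $|x_0|,L\le\tau$. We write $\mathbb E_\Omega$ for the average restricted to $\Omega$.

## 3 Expansion around the Chaotic Limit

The kernel is expanded in Section 3.1, and its rapid oscillations are removed in Section 3.2. In Section 3.3, all terms are reduced to differential operators. Section 3.4 examines the lowest orders.

### 3.1 Saddlepoints

The integral of $\partial_z+\partial_w$ applied to the integrand of Eq. (2.5) vanishes. As in Ref. [9], this removes the denominator. With $S(z,x)=(z-x)^2/2\tau+\ln P(z)$, we obtain

$$(x-y)K(x,y)=\frac1{4\pi^2\tau}\int dz\oint dw\;e^{S(z,y)-S(w,x)}\Big(1+\tau\frac{G(z)-G(w)}{z-w}\Big).\tag{3.1}$$

We introduce the slow variables $u=x/\tau$ and $u'=y/\tau$, whose moduli are kept below a small constant. Dots are derivatives with respect to $u$. On $\Omega$, the function $S(\cdot,x)$ has one saddlepoint $\tau\zeta_\sigma(u)$ near each of the points $i\sigma\pi\tau$, $\sigma=\pm$. It solves the Pastur equation

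$$\zeta_\sigma=u+i\sigma\pi-v_\sigma,\qquad v_\sigma=g(\zeta_\sigma)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\,\partial_u^{n-1}g^n(u+i\sigma\pi),\tag{3.2}$$

where the last form is Lagrange's series. We write the saddlepoint values of $S$ as $U(x)-i\sigma\pi\mathcal N(x)$. Their derivatives are $u-\zeta_\sigma$, hence

$$\mathcal N'(x)=\rho(u)=\frac{\zeta_+-\zeta_-}{2\pi i}=1+\frac{v_--v_+}{2\pi i}.\tag{3.3}$$

This is the smooth local level density of the individual spectrum.

Let $x,y$ have bounded imaginary parts and $|x-y|=O(\ln\tau)$. Appendix C shows that, for every $n$ and uniformly on $\Omega$,

$$(x-y)\,e^{U(x)-U(y)}K(x,y)=\sum_{\sigma,\sigma'}\frac{\sigma\, e^{i\pi(\sigma\mathcal N(x)-\sigma'\mathcal N(y))}}{2\pi i}\,a^{\sigma\sigma'}(u,u')+O(h^n),\tag{3.4}$$

with $a^{\sigma\sigma'}=\sum_{j<n}h^ja_j^{\sigma\sigma'}$. The factor $e^{U(x)-U(y)}$ cancels in all determinants. The coefficients satisfy

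$$a_0^{\sigma\sigma'}=\frac{(u-u')\sqrt{\dot\zeta_\sigma(u)\dot\zeta_{\sigma'}(u')}}{\zeta_\sigma(u)-\zeta_{\sigma'}(u')},\qquad a_j^{\sigma\sigma'}(u,u)=\delta_{j0}\,\delta_{\sigma\sigma'}.\tag{3.5}$$

Each $a_j^{\sigma\sigma'}$ is given by a translation covariant formula involving finitely many derivatives of $g$ at the saddlepoints. It is bounded and holomorphic in $u$, $u'$ and $g$, where the restrictions of $g$ to the discs of radius two around $\pm i\pi$ are regarded as independent small arguments. The leading term has the form known from inhomogeneous Fermi gases [22].

### 3.2 Removal of the Oscillations

We set $x=\tau u_0+\xi$ and $y=\tau u_0+\xi'$, and define

$$\theta=2\pi\mathcal N(\tau u_0),\qquad \nu(\xi)=\int_0^\xi\rho(u_0+h\eta)\,d\eta .$$

Then the kernel is equivalent to

$$\mathcal K(\xi,\xi')=\sum_{\sigma,\sigma'}\sigma\,e^{i(\sigma-\sigma')\theta/2}\;\frac{e^{i\pi(\sigma\nu(\xi)-\sigma'\nu(\xi'))}\,a^{\sigma\sigma'}(u_0+h\xi,u_0+h\xi')}{2\pi i(\xi-\xi')}\tag{3.6}$$

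up to $O(h^n)$. By Eq. (3.5), there is no pole at $\xi=\xi'$. By the maximum principle, the division by $\xi-\xi'$ does not spoil the error.

For Section 4, we need windows that grow with $\tau$, and we allow

$$L\le(\ln\tau)^{3/5}.$$

A value $K(\xi,\xi')$ is the scalar product, in the Sobolev space $H^1[-L,L]$, of $K(\cdot,\xi')$ with an evaluation vector of bounded norm. If $|K|+|\partial_\xi K|\le\kappa$, Gram's inequality therefore bounds an $n\times n$ determinant by $(C\kappa L^{1/2})^n$. Hence $T[K]$ is an entire functional of $K$, with

$$|T[K]|\le(C\kappa L^{1/2})^k\exp(C\kappa L^{3/2}).$$

For bounded $\kappa$, this is $\tau^{o(1)}$.

The kernel (3.6) is bounded and holomorphic for $|h|,|g|\le c/L^2$, $|u_0|\le c$ and $1/2\le|e^{i\theta}|\le2$, where $c$ is a small constant and the arguments are treated as independent. Cauchy's estimates thus control all Taylor remainders of $T[\mathcal K]$, with a loss of at most $\tau^{o(1)}$.

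In particular, $T[\mathcal K]=\sum_me^{im\theta}T_m(u_0)$, with holomorphic coefficients bounded by $2^{-|m|}\tau^{o(1)}$. Equation (2.7) permits us to average over $u_0$ with a smooth weight supported in $|u_0|<c/2$. Since $d\theta/du_0=2\pi\tau\rho$, repeated integration by parts shows that the terms with $m\ne0$ add up to $O(\tau^{-\infty})$.

Now let $\phi(u_0)$ be any quantity which is built covariantly from $g$ and which, together with $\dot\phi$, is at most $\tau^{o(1)}$ on $\Omega$ and its translates. The law of $g$ is shift invariant, and these events have probability $1-O(\tau^{-\infty})$. Therefore

$$\mathbb E_\Omega\,\phi(u_0)=\mathbb E_\Omega\,\phi(0)+O(\tau^{-\infty}),\qquad \mathbb E_\Omega\,\dot\phi(0)=O(\tau^{-\infty}).\tag{3.7}$$

The second relation follows by applying the first to $\phi$ and $\dot\phi$ and integrating over $u_0$. We may thus put $u_0=0$. Denoting the Taylor coefficients of $T_0$ in $h$ by $\Phi_j$, we have

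$$T(\tau)=\sum_{j<n}h^j\,\mathbb E_\Omega\Phi_j+O(h^n\tau^{o(1)}).\tag{3.8}$$

### 3.3 Reduction to Differential Operators

We expand $\Phi_j$ in powers of $g$. By Eq. (3.2), the part of a given degree is a polynomial in finitely many of the numbers $g^{(l)}(\pm i\pi)$. Let $g^{\mathbf n}$ run over the monomials in these numbers, and let $|\mathbf n|$ be the degree. Such a term is $O(\varepsilon^{|\mathbf n|}\tau^{o(1)})$, and the restriction to $\Omega$ can be dropped from its average.

Our first result reads as follows. *Under the assumption (2.1), for every $n$,*

$$T(\tau)=\sum_{j+|\mathbf n|(1-\gamma)\le n}\tau^{-j}\;\mathbb E[g^{\mathbf n}]\;\mathcal D_{j,\mathbf n}T^{(1)}+O(\tau^{-n}).\tag{3.9}$$

*The sum is finite. Each $\mathcal D_{j,\mathbf n}$ is a polynomial in the operators (2.4) which depends neither on the initial condition nor on $k$ or $J$. The error is uniform in the window.*

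Only the form of the coefficients remains to be shown. The tool is the boson–fermion correspondence.

By Eq. (3.5), every Taylor coefficient of $\mathcal K$ other than the sine kernel is a combination of the rank one kernels

$$\xi^ae^{i\pi\sigma\xi}\cdot\xi'^{\,b}e^{-i\pi\sigma'\xi'},$$

each multiplied by $e^{i(\sigma-\sigma')\theta/2}$. The coefficients in Eq. (3.9) are thus combinations of multilinear derivatives of $T$, taken at the sine kernel in such directions. These derivatives are antisymmetric in the left factors and, separately, in the right factors. The average over $\theta$ enforces $\sum\sigma=\sum\sigma'$. We can therefore permute the right factors until $\sigma'=\sigma$ in each direction.

We assign the weight $\sum(a+b+1)$ to such a derivative, and call $\mathcal V_d$ the span of those with weight at most $d$. It suffices to prove that all elements of $\mathcal V_d$ are polynomials in the $\mathcal L_n$ applied to $T^{(1)}$.

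Consider, for formal power series $\varphi_\pm$ without constant terms, the kernel

$$\sum_\sigma\frac{\sigma\,e^{i\sigma\pi(\xi-\xi')}\,e^{\varphi_\sigma(\xi)-\varphi_\sigma(\xi')}}{2\pi i(\xi-\xi')}.\tag{3.10}$$

We regard $e^{\varphi}$ as the generating function of the complete symmetric functions. The hook Schur functions $s_{(a|b)}$ then obey [23, Section I.3, Example 9]

$$\frac{e^{\varphi(\xi)-\varphi(\xi')}-1}{\xi-\xi'}=\sum_{a,b\ge0}(-1)^bs_{(a|b)}\,\xi^a\xi'^{\,b},$$

and the minors of the matrix $s_{(a|b)}$ are the general Schur functions, by Giambelli's formula. In $T$ of the kernel (3.10), each multilinear derivative is thus multiplied by a nonzero constant and by a product of one Schur function of $\varphi_+$ and one of $\varphi_-$. These products are linearly independent. Each derivative is therefore a combination of Taylor coefficients of this $T$ of the same weight.

Conjugation with $e^{(\varphi_++\varphi_-)/2}$ turns the kernel (3.10) into

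$$K_\nu=\frac{\sin\pi(\nu(\xi)-\nu(\xi'))}{\pi(\xi-\xi')},\qquad \nu(\xi)=\xi+\frac{\varphi_+-\varphi_-}{2\pi i}=\xi+\sum_{n\ge1}t_n\xi^n ,$$

where $t_n$ has weight $n$. We compare it with

$$\widetilde K_\nu=Q_\nu K_\nu,\qquad Q_\nu=\frac{(\xi-\xi')\sqrt{\nu'(\xi)\nu'(\xi')}}{\nu(\xi)-\nu(\xi')}.\tag{3.11}$$

This is the sine kernel in the coordinate $\nu$, so that

$$T[\widetilde K_\nu]=\prod_p\nu'(\xi_p)\;X_k^{(1)}(\nu(\xi)|\nu(J)).\tag{3.12}$$

The map $\nu$ factorizes formally into flows of the vector fields $\xi^n\partial_\xi$. Hence the Taylor coefficients of Eq. (3.12) have the required form.

In $Q_\nu$, which equals one on the diagonal, $t_n$ is accompanied by a polynomial of degree $n-1$ instead of $n$. A Taylor coefficient of weight $d$ of $T[K_\nu]-T[\widetilde K_\nu]$ therefore lies in $\mathcal V_{d-1}$. Since $\mathcal V_0$ is spanned by $T^{(1)}$, induction on $d$ completes the proof. None of the relations used depends on $k$ or $J$.

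### 3.4 The Lowest Orders

We now identify $\Phi_0$, $\Phi_1$ and $\Phi_2$ without expanding in $g$. Let $r=\xi-\xi'$, and let $\rho$ and its derivatives be taken at $u=0$.

Both $a_0^{\sigma\sigma}$ and $Q_\nu$ are symmetric functions of the slow variables and equal one on the diagonal. The higher $a_j^{\sigma\sigma}$ vanish there. The $\theta$-independent part of $\mathcal K$ is therefore

$$\widetilde K_\nu+h^2\sum_\sigma\frac{\sigma e^{i\sigma\pi\rho r}}{2\pi i}(\alpha_\sigma+\beta_\sigma r)+O(h^3),$$

where $\alpha_\sigma$ and $\beta_\sigma$ are holomorphic functionals of $g$ that vanish at $g=0$. By Eq. (3.5), the remaining part is

$$-hb\sum_\pm e^{\pm i\theta}e^{\pm i\pi\rho(\xi+\xi')}+O(h^2),\qquad b=\frac{\sqrt{\dot\zeta_+\dot\zeta_-}}{4\pi^2\rho}.$$

All these perturbations act as derivatives with respect to $\rho$. To see this, consider the kernel $(e^{iq_+r}-e^{iq_-r})/2\pi ir$. It yields $T^{(1)}(\rho)$ with $\rho=(q_+-q_-)/2\pi$. Its derivatives with respect to $q_\pm$ have rank one, and $T$ is affine along any rank one direction. Differentiating once and twice at $q_\pm=\pm\pi\rho$, we find for the functional derivatives of $T$

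$$T'[e^{i\sigma\pi\rho r}]=\partial_\rho T^{(1)},\qquad T'[i\sigma re^{i\sigma\pi\rho r}]=\frac{\partial_\rho^2T^{(1)}}{2\pi},\qquad T''[e^{i\pi\rho r},e^{-i\pi\rho r}]=\partial_\rho^2T^{(1)}.$$

An exchange of the right factors in the last relation gives

$$T''[e^{i\pi\rho(\xi+\xi')},e^{-i\pi\rho(\xi+\xi')}]=-\partial_\rho^2T^{(1)}.$$

After the average over $\theta$, we thus have

$$T_0=T[\widetilde K_\nu]+h^2(A\partial_\rho+B\partial_\rho^2)T^{(1)}(\rho)+O(h^3),\tag{3.13}$$

with $A=(\alpha_+-\alpha_-)/2\pi i$ and $B=-(\beta_++\beta_-)/4\pi^2-b^2$. These coefficients are the same for all observables. At $g=0$, they are $A=0$ and $B=-1/16\pi^4$.

Equation (3.12) has the expansion

$$T[\widetilde K_\nu]=T^{(1)}(\rho)+h\dot\rho F_1(\rho)+h^2\big(\ddot\rho F_2(\rho)+\dot\rho^2F_3(\rho)\big)+O(h^3).\tag{3.14}$$

The term of order $h$ is a total derivative and drops out by Eq. (3.7). For the same reason, $\ddot\rho F_2$ may be replaced by $-\dot\rho^2F_2'$.

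To first order in $g$, the density $\rho$ is the initial spectrum smoothed with a Lorentzian of half width $\pi\tau$. Hence $h^2\mathbb E_\Omega\dot\rho^2=W_0+O(h^2\varepsilon^3)$, where

$$W_0(\tau)=\int q^2e^{-2\pi\tau|q|}\,\frac{S^{(0)}(dq)}{2\pi}.$$

In $\Phi_3$ and $\Phi_4$, the terms linear in $g$ have mean zero, and the quadratic ones contribute $O(h^3\varepsilon^2\tau^{o(1)})$. Since $h\le\varepsilon$, we conclude that

$$T(\tau)=\mathbb E_\Omega\big[(1+h^2A\partial_\rho+h^2B\partial_\rho^2)T^{(1)}(\rho)\big]+W_0\,\mathcal GT^{(1)}+c_T(\tau)+O(h^2\varepsilon^3).\tag{3.15}$$

Here $\mathcal GT^{(1)}=F_3(1)-F_2'(1)$. The term $c_T=(h^3\Phi_3+h^4\Phi_4)|_{g=0}$ *does not depend on the initial condition*. The factors $\tau^{o(1)}$ have been absorbed by using a slightly smaller $\gamma$ in the derivation.

Equations (3.2) and (3.7) also give $\mathbb E_\Omega\rho=1+O(\tau^{-\infty})$. The first term of Eq. (3.15) then reproduces a leading correction of the Kravtsov–Mirlin form [18], proportional to $D_2T^{(1)}$.

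## 4 Ratios of Level Spacings

The result is stated in Section 4.1 and derived in Section 4.2.

### 4.1 The First Surviving Correction

Let $s=(s_1,\dots,s_m)$ be $m\ge2$ consecutive spacings. We put $\xi_0=0$, $\xi_j=s_1+\dots+s_j$ and $|s|=\xi_m$. Their joint density is

$$p(s,\tau)=X_{m+1}(\xi_0,\dots,\xi_m|[\xi_0,\xi_m]),$$

and its integral equals $X_1$. For a function $f$ that depends only on the ratios of the $s_j$, we define $\langle f\rangle_\tau=\int fp\,ds/X_1$. The GUE value is $\langle f\rangle^{(1)}$.

With $\partial_j=\partial/\partial\ln s_j$ and the midpoints $\bar\xi_j=(\xi_{j-1}+\xi_j)/2$, we set

$$\mathcal Bf=\frac12\sum_{i,j}\bar\xi_i\bar\xi_j\,\partial_i\partial_jf+\frac1{24}\sum_js_j^2\,\partial_jf .\tag{4.1}$$

If $f$ is not smooth, $\langle\mathcal Bf\rangle^{(1)}$ is defined by moving the derivatives onto the GUE density.

Our second result is the following. *Under the assumption (2.1), for every $\gamma\in(\gamma_0,1)$ and uniformly for measurable $|f|\le1$,*

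$$\langle f\rangle_\tau=\langle f\rangle^{(1)}+W(\tau)\,\langle\mathcal Bf\rangle^{(1)}+O(\tau^{3\gamma-5}),\tag{4.2}$$

*where*

$$W(\tau)=\int q^2e^{-2\pi\tau|q|}\,\frac{S^{(0)}(dq)}{2\pi}-\frac3{16\pi^6\tau^4}.\tag{4.3}$$

The initial spectrum enters through the single number $W$. The following table lists three cases, with $\delta>0$ arbitrary.

| Initial spectrum | $S^{(0)}(dq)/dq$ near $q=0$ | Leading term of $W$ | Error in Eq. (4.2) |
|---|---|---|---|
| Poisson | $1$ | $2/(\pi^4\lambda^6)$ | $\lambda^{-7+\delta}$ |
| GOE | $\lvert q\rvert/\pi$ | $3/(\pi^6\lambda^8)$ | $\lambda^{-10+\delta}$ |
| Equidistant | $0$ | $-3/(\pi^6\lambda^8)$ | $\lambda^{-10+\delta}$ |

For two spacings, let $\ell=\ln(s_2/s_1)$. Then

$$\mathcal Bf=(s_1+s_2)^2\Big(\frac{f''(\ell)}8+\frac{\tanh(\ell/2)\,f'(\ell)}{24}\Big).$$

Up to the error of Eq. (4.2) in the $L^1$ norm, the probability density of $\ell$ is therefore

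$$\mathcal P(\ell,\tau)=\mathcal P^{(1)}(\ell)+\frac{W(\tau)}{24}\,\frac d{d\ell}\Big(3\mu'(\ell)-\tanh\frac\ell2\;\mu(\ell)\Big).\tag{4.4}$$

Here $\mu(\ell)=\big\langle(s_1+s_2)^2\,\delta(\ell-\ln(s_2/s_1))\big\rangle^{(1)}$ is a pure GUE quantity.

The correction does not vanish identically. Otherwise, the bracket in Eq. (4.4) would be constant, and hence zero because it is odd. This would force $\mu\propto\cosh^{2/3}(\ell/2)$, which is not integrable. The rates $\lambda^{-6}$ and $\lambda^{-8}$ are thus sharp in total variation.

### 4.2 Derivation

We take $L=(\ln\tau)^{3/5}$, multiply Eq. (3.15) for $T=p(s,\tau)$ by $f$ and integrate over $|s|\le L$. The volume is $\tau^{o(1)}$. By Appendix B, the GUE density and all its derivatives are $O(e^{-c|s|^2})$. In the first two terms of Eq. (3.15), the cutoff can therefore be removed at the cost of $O(\tau^{-\infty})$.

Scale invariance of $f$ gives

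$$\int f(s)\,\rho^{m+1}p^{(1)}(\rho s)\,ds=\rho\,\langle f\rangle^{(1)}.$$

The first term of Eq. (3.15) thus becomes $\langle f\rangle^{(1)}$ times the corresponding term for the observable $X_1(0)$, which has no gradient contribution. Subtracting the two expansions, we find

$$\int_{|s|\le L}fp\,ds-X_1\langle f\rangle^{(1)}=W_0\int f\,\mathcal Gp^{(1)}ds+c_f(\tau)+O(h^2\varepsilon^3),\tag{4.5}$$

with $c_f$ independent of the initial condition.

To determine $c_f$, we choose the GUE itself as the initial spectrum. Katori and Tanemura [11] proved that the limit $R\to\infty$ of the ensemble (2.2), started from the sine process, is the sine process for all $\tau$. The left hand side of Eq. (4.5) is then $O(\tau^{-\infty})$, while $W_0=3/(16\pi^6\tau^4)$ up to exponentially small terms. Subtracting this case from the general one removes $c_f$ and replaces $W_0$ by $W$.

Next, we evaluate the integral on the right hand side, first for $f$ with bounded logarithmic derivatives. By Eq. (3.12), the integral of $fT[\widetilde K_\nu]$ is $\rho\langle f(\tilde s)\rangle^{(1)}$, where $\tilde s$ are the spacings of the GUE levels after the map $\nu^{-1}$. This is used as an identity between Taylor coefficients in $h$.

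Let $\eta=\ln(\nu^{-1})'$. Averaging $e^\eta$ over the $j$-th spacing gives

$$\ln\tilde s_j=\ln s_j+\eta+\eta'\bar\xi_j+\eta''\Big(\frac{\bar\xi_j^2}2+\frac{s_j^2}{24}\Big)+\eta'^2\frac{s_j^2}{24}+O(h^3),$$

with $\eta$ and its derivatives taken at zero. The constant $\eta$ drops out of $f$. The terms of order $h^2$ in $\rho\langle f(\tilde s)\rangle^{(1)}$ are

$$\rho\eta''\,C_f+\rho\eta'^2\langle\mathcal Bf\rangle^{(1)},\qquad C_f=\Big\langle\sum_j\Big(\frac{\bar\xi_j^2}2+\frac{s_j^2}{24}\Big)\partial_jf\Big\rangle^{(1)}.$$

We have $\rho\eta''=h^2(2\dot\rho^2/\rho^3-\ddot\rho/\rho^2)$ and $\rho\eta'^2=h^2\dot\rho^2/\rho^3$. A comparison with Eq. (3.14) yields

$$\int fF_2\,ds=-\frac{C_f}{\rho^2},\qquad \int fF_3\,ds=\frac{2C_f+\langle\mathcal Bf\rangle^{(1)}}{\rho^3}.$$

The constant $C_f$ cancels in $F_3-F_2'$, and thus

$$\int f\,\mathcal Gp^{(1)}ds=\langle\mathcal Bf\rangle^{(1)}.$$

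Both sides are integrals of $f$ against integrable functions, so the identity extends to bounded measurable $f$.

Finally, we take $f=1$, for which $\mathcal Bf=0$. Equation (4.5) then shows that the true density $p(s,\tau)$ has mass $O(h^2\varepsilon^3)$ in $|s|>L$. The cutoff can thus be removed for every bounded $f$. Division by $X_1=1+O(h^2\varepsilon)$ gives Eq. (4.2).

## 5 Transition from Poisson Regularity to Chaos

The expansion is worked out in Section 5.1 and applied to two observables in Section 5.2.

### 5.1 Power Series

The joint cumulant of linear statistics of a Poisson spectrum is the integral of the product of the test functions. A cumulant of order $m\ge2$ of the numbers $g^{(l)}(\pm i\pi)$ is therefore a constant times $h^{m-1}$. All moments in Eq. (3.9) are polynomials in $h$, and those of degree $m$ start at order $h^{m/2}$ or higher.

This gives the series in our third result. *For a Poisson initial condition, every observable has an asymptotic expansion*

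$$T(\lambda)\sim\sum_{n\ge0}\lambda^{-2n}\,\mathcal D_nT^{(1)},\tag{5.1}$$

*where the $\mathcal D_n$ are polynomials in the operators (2.4), independent of $k$ and $J$. In any fixed window,*

$$T(\lambda)=\Big(1+\frac{D_2}{2\pi^2\lambda^2}+\frac{D_4-2D_3}{8\pi^4\lambda^4}\Big)T^{(1)}+O(\lambda^{-6}).\tag{5.2}$$

To derive the explicit terms, we need the moments of the local density. Appendix D gives, up to $O(\varepsilon^5)$,

$$\mathbb E_\Omega(\rho-1)^2=\frac h{2\pi^2}+\frac{h^2}{8\pi^4},\qquad \mathbb E_\Omega(\rho-1)^3=-\frac{3h^2}{8\pi^4},\qquad \mathbb E_\Omega(\rho-1)^4=\frac{3h^2}{4\pi^4}.\tag{5.3}$$

We insert them into Eq. (3.15). The contribution $-h^2D_2/16\pi^4$ of $B$ cancels the second term of the variance. With $h=2/\lambda^2$, this yields Eq. (5.2) with an error $O(\varepsilon^5)=O(\lambda^{-5+\delta})$. Since the series (5.1) contains only even powers, the error is in fact $O(\lambda^{-6})$.

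### 5.2 Spacing Distribution and Two Level Correlations

Let $p^{(1)}(s)$ now be the nearest neighbor spacing distribution of the GUE, and put $y(s)=s^2p^{(1)}(s)$. Then $D_mp^{(1)}=s^{m-2}y^{(m)}$. Equation (5.2) gives $X_1=1+O(\lambda^{-6})$ and

$$p(s,\lambda)=p^{(1)}(s)+\frac{y''(s)}{2\pi^2\lambda^2}+\frac{s^2y''''(s)-2s\,y'''(s)}{8\pi^4\lambda^4}+O(\lambda^{-6}).\tag{5.4}$$

For the two level function, $T^{(1)}(\rho)=\rho^2-\sin^2(\pi\rho r)/(\pi r)^2$, and thus

$$X_2(r,\lambda)=1-\frac{\sin^2\pi r}{(\pi r)^2}+\frac{2\sin^2\pi r}{\pi^2\lambda^2}+\frac{\pi^2r^2\cos2\pi r-\pi r\sin2\pi r}{\pi^4\lambda^4}+O(\lambda^{-6}).\tag{5.5}$$

This case provides a check. The cosine terms agree with the expansion of the damped oscillation $e^{-2r^2/\lambda^2}\cos(2\pi r)/2(\pi r)^2$ in Eq. (2.17) of Ref. [5]. The constant $1/(\pi\lambda)^2$ and the absence of a constant at order $\lambda^{-4}$ agree with Eqs. (2.21) and (2.22) of that work at $r=0$.

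## 6 Summary and Discussion

We evaluated the transition from a general spectrum toward the GUE to all orders in the inverse transition parameter. The representation of Ref. [1] requires a generating function that contains all initial correlations at once. In the expansion (3.9), any given accuracy requires only finitely many of them. The dependence on the observable is carried entirely by differential operators acting on its GUE value. This makes gap and spacing distributions as accessible as the two level function.

In the Poisson case, the first two corrections involve only the dilation $\mathcal L_1$. This supports, near the chaotic limit, the picture of chaotic spectra with a fluctuating density [17]. The picture fails at order $\lambda^{-6}$: any mixture of GUE spectra with constant densities has exactly the GUE ratios, whereas Eq. (4.4) shows a nonzero correction. It is caused by the gradient of the local density.

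For data analysis, this means that the two standard diagnostics approach chaos at very different speeds. The spacing distribution deviates by $\lambda^{-2}$ and the ratio distribution by $\lambda^{-6}$. Ratios can therefore look chaotic while the ensemble averaged spacings still show the regular origin of the spectrum.

The series (5.1) is asymptotic, and we make no claim about its convergence. Our proofs use the determinant structure and do not extend to transitions toward the orthogonal and symplectic ensembles.

## Appendix

Appendix A contains estimates for the initial Green function, and Appendix B contains a priori bounds. The saddlepoint expansion is justified in Appendix C. The Poisson moments are computed in Appendix D.

## A The Initial Green Function

Let $M$ be the initial counting function minus its mean, and let $z=x+i\eta$. For the truncated spectrum, integration by parts gives

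$$G_R(z)=\ln\frac{z+R}{z-R}+\frac{M(a)-M(x)}{z-a}\bigg|_{a=-R}^{R}-\int_{-R}^R\frac{M(a)-M(x)}{(z-a)^2}\,da .$$

Choose $\gamma'\in(\gamma_0,\gamma)$. By Eq. (2.1), $\|M(a)-M(x)\|_p\le C_p(1+|a-x|)^{\gamma'}$. Hence $\|G_R(z)\|_p\le C_p\ln(2+|z|)$ for $|\eta|\ge1/2$, uniformly in $R$.

Moreover, $G_R$ converges in $L^p$, locally uniformly off the real axis. The limit $G$ is translation covariant and satisfies

$$\mathbb E\,G=\mp i\pi,\qquad \|G(z)\pm i\pi\|_p\le C_p|\eta|^{\gamma'-1}.$$

The supremum of a holomorphic function on a disc is bounded by its $L^p$ mean on a larger one. We cover the half planes by discs and sum the $p$-th powers, with $p>4$. This shows that

$$Y=1+\sup_{|\operatorname{Im}z|\ge1}|G_R(z)|/|z|^{1/2}$$

has moments bounded uniformly in $R\le\infty$. The same argument in the variable $\zeta$ shows that $\sup|g(\zeta)|/|\zeta|^{1/2}$ over $|\operatorname{Im}\zeta|\ge1/2$ has $L^p$ norm $O(\tau^{\gamma'-1})$. Markov's inequality then gives the probability of $\Omega$.

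The Poisson Ensemble of Ref. [1] has $N$ independent levels. Let their density be symmetric, bounded, uniformly Hölder continuous and positive at the origin, and rescale to unit spacing there. The mean of $G$ is then bounded and tends to $\mp i\pi$. Its centered moments are bounded by Rosenthal's inequality. The levels in a fixed interval become Poisson distributed, and those beyond a distance $R$ contribute a variance $O(1/R)$. Thus $G$ converges in law to the Poisson field, with the same bounds on $Y$.

## B A Priori Bounds

We use the following interpolation inequality. Let $F$ be holomorphic and bounded by $B$ on the polydisc $|z_p|\le20$, and let $I=[-1,1]^k$. For any partial derivative $\partial^{\mathbf l}$ and any integer $d\ge1$,

$$\sup_I|\partial^{\mathbf l}F|\le Cd^{\,C}\Big(\int_I|F|+2^{-d}B\Big).\tag{B.1}$$

This follows by applying the Markov and Nikolskii inequalities to the Taylor polynomial of degree $d$ in each variable.

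Integration of $G$ gives $\big|\ln|P(z)/P(i)|\big|\le CY|z|^{3/2}$ for $|\operatorname{Im}z|\ge1$. Since $|P(x+i\eta)|$ increases with $|\eta|$, a corresponding upper bound holds in the remaining strip. By Vitali's theorem, $P(z)/P(i)$ converges to an entire function as $R\to\infty$. We normalize $P$ to be real on the real axis.

We take $\operatorname{Im}w=\pm1$ in Eq. (2.5). The Gaussian dominates the growth of the ratio, and we obtain

$$L|K(x,y)|\le B\quad\text{for }|x|,|y|\le20L,\qquad \ln B=C(\tau LY)^4 .$$

Dominated convergence shows that $K$ depends continuously on $G$ as long as $Y$ stays bounded.

We expand $K$ in powers of $x/L$ and $y/L$. The Cauchy–Binet formula and Hadamard's inequality bound a $j\times j$ determinant of $LK$ in the window by $(CBj^{3/2})^j\,20^{-j(j-1)}$. For a fixed initial spectrum, the probability of finding at least $j$ levels in the window is thus below $e^{-j^2}$ once $j\ge C\ln B$. The integral of the $k$-level function over the window is therefore at most $C(\ln B)^k$.

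Equation (B.1), with $d$ a large multiple of $\ln B$, turns this into a pointwise bound. Since $T[K]$ lies between zero and the $k$-level function, Eq. (2.6) follows, uniformly in $R$. This provides the uniform integrability needed for the convergence of the averages.

It remains to bound the joint spacing density $p^{(1)}$ of the GUE. It is entire. The Fourier representation of the sine kernel and Gram's inequality bound it by $e^{C(1+|s|)}$ within a fixed distance of the real point $s$. The probability of a gap of length $L$ is $O(e^{-cL^2})$ [24], and hence so is the mass of $p^{(1)}$ in $|s|\ge L$, with a smaller $c$. Equation (B.1) with $d\simeq|s|^2$ shows that $p^{(1)}$ and each of its derivatives are $O(e^{-c|s|^2})$.

## C Saddlepoint Expansion

In Eq. (3.1), we set $z=\tau\zeta$ with imaginary $\zeta$, and $w=\tau\omega$ with $\operatorname{Im}\omega=\pm\pi$. On $\Omega$, for $u=u'=0$ and $|\zeta|\ge1$,

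$$h\operatorname{Re}\big(S(z,0)-S(w,0)\big)=-\tfrac12(|\zeta|-\pi)^2-\tfrac12(\operatorname{Re}\omega)^2+O\big(\varepsilon(1+|\zeta|+|\omega|)^{3/2}\big).$$

For $|\zeta|\le1$, the monotonicity of $|P|$ gives an upper bound in which the first term is replaced by $\pi-\pi^2/2<-1$. Small $u$ and $u'$ change the exponent by a small multiple of $1+|\zeta|+|\omega|$. The bracket in Eq. (3.1) contributes only polynomial factors, where near the real axis $P'$ is estimated by Cauchy's formula.

Up to $O(e^{-\tau/4})$, the integral therefore reduces to the four squares $|\omega-i\sigma\pi|\le1$, $|\zeta-i\sigma'\pi|\le1$.

On each square, the amplitude is holomorphic, and the phase is a small holomorphic perturbation of a nondegenerate quadratic form. We deform the segments through the saddlepoints. The usual saddlepoint expansion gives Eq. (3.4) uniformly, with coefficients that are differential expressions in phase and amplitude. This implies the stated holomorphy and covariance.

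At the saddlepoints, the second derivative of the scaled phase is $1+g'(\zeta_\sigma)=1/\dot\zeta_\sigma$, and the amplitude is $(u-u')/(\zeta_\sigma(u)-\zeta_{\sigma'}(u'))$. The Gaussian integrals yield $\sigma/2\pi i$ times the $a_0^{\sigma\sigma'}$ of Eq. (3.5).

For $x=y$, the integrand of Eq. (3.1) equals

$$\frac{\tau}{z-w}\,(\partial_z+\partial_w)\,e^{S(z,x)-S(w,x)}.$$

We integrate by parts on each square. The boundary terms are exponentially small. For $\sigma\neq\sigma'$, nothing else remains.

For $\sigma=\sigma'$, the segments cross at a point $z_0$, where the exponential equals one. With $z=z_0+i\eta$ and $w=z_0+r$, we use

$$(\partial_r-i\partial_\eta)\frac1{r-i\eta}=2\pi\delta(r)\delta(\eta).$$

The square thus contributes $\sigma/2\pi i$ to all orders in $h$, for any fixed small $g$. This is the second relation in Eq. (3.5).

## D Moments of the Local Density

We write $g_\pm=g(\zeta_\pm)$ for independent arguments in the two half planes, and $\Delta=\zeta_+-\zeta_-$. The Poisson cumulants are $h^{m+n-1}\int(\zeta_+-a)^{-m}(\zeta_--a)^{-n}da$. Those involving only one half plane vanish. The residue theorem gives

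$$\mathbb E\,g_+g_-=\frac{2\pi ih}\Delta,\qquad \mathbb E\,g_+^2g_-=-\mathbb E\,g_+g_-^2=\frac{2\pi ih^2}{\Delta^2},\qquad \mathbb E\,g_+^2g_-^2=2\Big(\frac{2\pi ih}\Delta\Big)^2+O(h^3).$$

The moments $\mathbb E\,g_+^3g_-$ and $\mathbb E\,g_+g_-^3$ are $O(h^3)$.

By Eq. (3.2), $v=g-\frac12(g^2)'+\dots$ and $v^2=g^2-\frac23(g^3)'+\dots$. We differentiate the moments above and then put $\Delta=d=2\pi i$. Up to $O(\varepsilon^5)$, pure powers of $v_+$ or $v_-$ have mean zero, and

$$\mathbb E_\Omega v_+v_-=h+(1+1-3)\frac{h^2}{d^2},\qquad \mathbb E_\Omega v_+^2v_-=-\mathbb E_\Omega v_+v_-^2=(1-2)\frac{h^2}d,\qquad \mathbb E_\Omega v_+^2v_-^2=2h^2 .$$

Since $\rho-1=(v_--v_+)/d$, the second, third and fourth moments are $-2(h-h^2/d^2)/d^2$, $-6h^2/d^4$ and $12h^2/d^4$. These are the values in Eq. (5.3).
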